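\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec,hyperref}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\periodafter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}{\bar\jmath}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Tr}{Tr}

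\begin{document}
\title{Satisfiability Thresholds for Regular Occupation Problems\\ of Arbitrary Degree and Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random $d$-regular $r$-in-$k$ occupation problem, each of $n$ Boolean variables occurs in $d$ constraints, and each constraint asks for exactly $r$ ones among its $k$ variables. Panagiotou and Pasch found the satisfiability threshold for $r=2$ and fixed $k$ and $d$.

We let $r$, $k$ and $d$ be arbitrary functions of $n$, from bounded degrees up to dense instances. Apart from degenerate cases, the probability that a solution exists is $1-\exp(-\E[Z]/\sigma)+o(1)$. Here $Z$ is the number of solutions, $\sigma=2$ if $k=2r$, and $\sigma=1$ otherwise. Thus the first moment always locates the threshold. In the critical window $Z/\sigma$ is asymptotically Poisson. For growing $k$ the proof replaces the configuration model by a comparison with a binomial model, and it obtains the Poisson law from two moments by resampling a few constraints.
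\end{abstract}

\section{Introduction}
Random constraint satisfaction problems (CSPs) are studied in combinatorics, computer science and statistical physics alike. The first question about such a problem is where it ceases to be satisfiable. The expected number of solutions gives an upper bound on this \emph{satisfiability threshold}. For most problems the bound is not tight, and when it is, the proof tends to be specific to the constraint at hand.

\subparagraph*{Random CSPs.}
In a random regular CSP every variable has the same degree $d$ and every constraint the same arity $k$. Exact thresholds are usually derived for fixed $d$ and $k$, since the standard tools require it. Once $(d-1)(k-1)$ is unbounded, the configuration model produces a valid instance only with vanishing probability, and the numbers of short cycles are no longer tight. In this paper we determine the limiting probability of satisfiability for the regular $r$-in-$k$ occupation problems with no restriction on the growth of the parameters.

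\subsection{Occupation Problems}
An instance of the $d$-regular $r$-in-$k$ occupation problem is a matrix $A\in\{0,1\}^{m\times n}$ with all row sums equal to $k$ and all column sums equal to $d$. Rows are constraints and columns are variables. A \emph{solution} is a vector $x\in\{0,1\}^n$ with $Ax=r\one$. We choose $A$ uniformly at random and write $Z$ for the number of solutions. This is the model of \cite{PP}. Put
\[
p=\frac kn=\frac dm,\qquad \rho=\frac rk,\qquad n_1=\rho n,\qquad n_0=n-n_1 .
\]
Every solution has exactly $n_1$ ones. We call $(n,k,d,r)$ \emph{admissible} if $m=dn/k$ and $n_1$ are integers and
\[
d\ge2,\qquad 3\le k\le n/2,\qquad 1\le r\le k/2 .
\]
The two upper bounds lose no generality. Complementing $x$ replaces $r$ by $k-r$. Complementing $A$ replaces $(k,d,r)$ by $(n-k,m-d,n_1-r)$ and preserves the set of solutions. The cases $d=1$ and $k=n$ are trivial, and the case $k=2$ asks whether a random regular multigraph is bipartite.

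Let $\sigma=2$ if $k=2r$ and $\sigma=1$ otherwise. If $\sigma=2$, the solutions come in complementary pairs.

\subsection{Examples and Related Problems}
If the columns of $A$ are read as labelled hyperedges, with repetitions allowed, then $A$ is a random $k$-regular $d$-uniform hypergraph on $m$ vertices, and the solutions are its $r$-factors. For $r=1$ they are its perfect matchings. If the rows are read as clauses, we obtain regular positive $r$-in-$k$ SAT. For $r=k/2$ the solutions are the two-colourings that split every row evenly, so $Z>0$ means that $A$ has discrepancy zero. In discrepancy theory the case of growing $k$ is the main one.

\subsection{Main Results}
\begin{theorem}[$r$-in-$k$ Occupation Satisfiability]\label{main}
For every sequence of admissible parameters with $n\to\infty$,
\[
\PP[Z>0]=1-e^{-\E[Z]/\sigma}+o(1).
\]
If $\E[Z]/\sigma\to\lambda<\infty$, then $Z/\sigma$ converges in distribution to $\Po(\lambda)$. If $\E[Z]$, $k$ and $m$ all tend to infinity, then $Z/\E[Z]\to1$ in probability.
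\end{theorem}

The expectation is explicit. If $m$ is bounded it tends to infinity, and if $m\to\infty$ then
\begin{equation}\label{EZ}
\E[Z]\sim\Big(1-\frac1{n_1}\Big)^{(n_1-1)/2}\sqrt{2\pi mr(1-p)(1-\rho)}\,\binom n{n_1}q^m,
\qquad q=\frac{\binom{n_1}r\binom{n_0}{k-r}}{\binom nk}.
\end{equation}
Every value of $\lambda$ occurs. For instance, $r=1$ and $k=n/2$ give $\E[Z]\sim\binom n2/\binom{2d}d$. In terms of the degree we obtain the following.

\begin{corollary}[Satisfiability Threshold]\label{cor}
Let $d^*=k\ln\binom n{n_1}/(n\ln(1/q))$ and fix $\eps>0$. For admissible parameters with $n\to\infty$, we have $\PP[Z>0]\to1$ if $d\le d^*$, and $\PP[Z>0]\to0$ if $d\ge(1+\eps)d^*$.
\end{corollary}

Let $H(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$. For fixed $k$ and $r$, the threshold $d^*$ converges to
\begin{equation}\label{dinf}
d^*_\infty=\frac{kH(\rho)}{kH(\rho)-\ln\binom kr},
\end{equation}
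which is never an integer. The case $r=2$ is the main theorem of \cite{PP}. For $r\to\infty$ we have $d^*\sim2kH(\rho)/\ln r$. In particular, for even $n$ and even $k\to\infty$ with $k\le n/2$, the threshold for discrepancy zero is at $m\sim(2\ln2)\,n/\ln k$.

\subsection{Related Work}
Occupation problems were introduced by Mora \cite{Mora} and studied with the cavity method by Zdeborov\'a and M\'ezard \cite{ZM}. For fixed $k$ and $d$, the threshold is due to Cooper, Frieze, Molloy and Reed \cite{CFMR} and Moore \cite{Moore} for $r=1$. It is due to Panagiotou and Pasch \cite{PP} for $r=2$, and they pose general $r$ as an open problem. For factors of random regular graphs, which correspond to $d=2$, Robalewska \cite{Rob} computed the second moment for $r=2$, and Adler and Haber \cite{AH} recently did so for all $r$. These works use small subgraph conditioning \cite{RW,Janson}, and so does our treatment of fixed $k$. There we analyse the overlap by exponential tilting, as in \cite{PP,AH}.

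Growing row sums appear in the literature on discrepancy, in models where the entries or the columns are independent \cite{Pot,MMPP,ANW}. Altschuler and Niles-Weed \cite{ANW} used the second moment method to show that a matrix with independent Bernoulli entries has discrepancy at most one with high probability once $n\ge Cm\ln m$. We are not aware of an earlier exact threshold for growing $k$ when both margins are prescribed.

We also need to count $0/1$ matrices with given margins. The formula in Lemma~\ref{enum} is known in several ranges \cite{CM,CGM,GMW,LW}, and the use of a binomial model when one margin is regular goes back to \cite{MS}. Since we need all shapes and densities, we include a proof. It follows the idea of Liebenau and Wormald \cite{LW} of estimating ratios of counts for neighbouring margins. Resampling two rows given their sum, which we do throughout, is a standard move for sampling such matrices \cite{Ver}.

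\subsection{Open Problems}
For growing $k$, our comparison argument uses that each constraint admits a single value $r$ and that all variables have the same degree. It would be interesting to relax either assumption. We also obtain no useful rate of convergence in Theorem~\ref{main}.

\subparagraph*{Outline of the Proofs.}
Section~\ref{s2} states the main steps and derives the results from them. Section~\ref{s3} collects notation and tools. The first moment is computed in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} treat growing $k$, and Section~\ref{s7} treats fixed $k$.

\section{Proof Techniques}\label{s2}
It suffices to prove each asymptotic statement along some subsequence of any given subsequence. Hence we assume that each of $m,k,d,r,n_1,\sigma$ is constant or tends to infinity, and that $\rho$ and $\E[Z]$ have limits in $[0,\infty]$. We write $\cE_x$ for the event that $x$ is a solution, and we put $L=\ln\binom n{n_1}$ and $\Lambda=\ln(1/q)$.

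\subsection{The Binomial Model}
Let $P_t$ be the law of the vector of row sums of an $m\times t$ matrix whose columns are independent and uniform with $d$ ones. For $x$ with $n_1$ ones,
\begin{equation}\label{Px}
\PP[\cE_x]=\frac{P_{n_1}(r\one)\,P_{n_0}((k-r)\one)}{P_n(k\one)}.
\end{equation}
Let $B_t$ be the law of the row sums of a uniform $m\times t$ matrix with $dt$ ones in total. Write $\nu_t$ for the mass function of $\Bin(t,p)$, and let $\beta_t=\nu_{mt}(dt)$. Then $B_t(s)=\beta_t^{-1}\prod_a\nu_t(s_a)$ whenever $\sum_as_a=dt$.

A function $\Phi:\mathbb Z^m\to[0,\infty)$ is \emph{Schur-concave} if it is symmetric and $\Phi(s+e_a-e_b)\le\Phi(s)$ whenever $a\ne b$ and $s_a\ge s_b$. The first lemma holds for all parameters and has no error term.

\begin{lemma}[Comparison]\label{comp}
The functions $P_t$ and $B_t$ are Schur-concave, and every Schur-concave $\Phi$ satisfies $\sum_sP_t(s)\Phi(s)\le\sum_sB_t(s)\Phi(s)$.
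\end{lemma}

Sharp asymptotics are needed only for fairly regular row sums. Let
\[
\chi_t(s)=\frac{\|s-pt\one\|_2^2}{dt(1-p)} .
\]

\begin{lemma}[Local Enumeration]\label{enum}
Let $m,t\to\infty$ and fix $K$. Uniformly over $s$ in the support of $B_t$ with $\chi_t(s)\le K$, we have $P_t(s)\sim B_t(s)\,e^{(\chi_t(s)-1)/2}$.
\end{lemma}

\subsection{The First Moment Method}
\begin{lemma}[First Moment]\label{first}
We have $\Lambda\asymp\ln(er)$. If $m\to\infty$, then \eqref{EZ} holds and $\ln\E[Z]=L-(1-o(1))m\Lambda$. If $m$ is constant, then $Z\to\infty$ in probability.
\end{lemma}

\subsection{The Second Moment Method}
When $k\to\infty$, short cycles no longer contribute to the variance. Call a pair of solutions $(x,x')$ \emph{proper} if $x'\notin\{x,\one-x\}$. There are $Z(Z-\sigma)$ proper pairs.

\begin{proposition}[Second Moment]\label{second}
Let $k,m\to\infty$ and $\lim\E[Z]>0$. Then
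\[
\E[Z(Z-\sigma)]\le(1+o(1))\E[Z]^2 .
\]
Moreover, for every fixed $\eps>0$, the expected number of proper pairs with $|x\cdot x'-\rho n_1|>\eps n_1$ is $o(r^{-2}\E[Z]^2)$.
\end{proposition}

\subsection{The Critical Window}
We do not compute higher moments directly. Instead we reveal all of $A$ except for a few rows, and show that these rows thin out the remaining candidate solutions almost independently.

\begin{proposition}[Poisson Limit]\label{poisson}
If $k,m\to\infty$ and $\E[Z]/\sigma\to\lambda\in(0,\infty)$, then $Z/\sigma$ converges in distribution to $\Po(\lambda)$.
\end{proposition}

\subsection{Small Subgraph Conditioning}
For constant $k$ there is no critical window.

\begin{proposition}[Fixed Arity]\label{fixed}
If $k$ is constant and $\lim\E[Z]>0$, then $\E[Z]\to\infty$ and $\PP[Z>0]\to1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\E[Z]\to0$, use Markov's inequality. If $m$ is constant, use Lemma~\ref{first}. If $k$ is constant, use Proposition~\ref{fixed}. In the remaining cases $k,m\to\infty$. Then Proposition~\ref{poisson} applies if $\E[Z]$ is bounded. Otherwise Proposition~\ref{second} and Chebyshev's inequality give $Z/\E[Z]\to1$ in probability.
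\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $d/d^*=m\Lambda/L$. If $d\le d^*$, then $\E[Z]\to\infty$ by Lemma~\ref{first} and \eqref{EZ}. If $d\ge(1+\eps)d^*$, then $m\ge L/\Lambda\to\infty$, because $L\ge\max\{r,\ln n\}$. Hence $\ln\E[Z]\le-(\eps-o(1))L$.
\end{proof}

\section{Preliminaries and Notation}\label{s3}
\subsection{Notation}
We identify $0/1$ vectors with their supports. The law of the intersection size of independent uniform subsets of $[t]$ of sizes $u$ and $u'$ is denoted by $\Hyp(t,u,u')$. An integer vector is \emph{balanced} if its entries differ by at most one. We write $(y)_t$ for the falling factorial. The positive constants $c,C$ may change from line to line, and may depend on the sequence of parameters and on fixed quantities such as $\eps$.

\subsection{Basic Observations}
Stirling's formula gives $\beta_t\asymp(1+dt)^{-1/2}$, and $\beta_t\sim(2\pi dt(1-p))^{-1/2}$ if $dt\to\infty$. It also gives $\nu_n(k)\asymp k^{-1/2}$ and $q=\nu_{n_1}(r)\nu_{n_0}(k-r)/\nu_n(k)\asymp r^{-1/2}$.

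We use the following standard facts, see \cite{Pitman,Hoeffding}. Finite non-negative sequences whose generating polynomial has only real zeros include the binomial and hypergeometric laws. This class is closed under shifts, reversal and termwise products. A random variable $X\ge0$ with such a law is distributed as a sum of independent Bernoulli variables. Every such sum is log-concave and satisfies
\begin{gather}
\max_y\PP[X=y]\le(2\pi\Var X)^{-1/2}+O(1/\Var X),\label{loc}\\
\PP[|X-\E X|\ge y]\le2\exp\big(-\tfrac y2\ln(1+y/\E X)\big)\qquad(y\ge0).\label{tail}
\end{gather}

\begin{lemma}\label{half}
Let $Y_1,\dots,Y_m$ be independent copies of a Bernoulli sum $Y$ with variance $v$, where $m\to\infty$ and $mv\to\infty$. Suppose that $\E\phi(Y)\to1$ and $\Var\phi(Y)=o(m)$. Then for fixed $\eps>0$,
\[
\max_y\PP\Big[\Big|\frac1m\sum_a\phi(Y_a)-1\Big|>\eps,\ \sum_aY_a=y\Big]=o((mv)^{-1/2}).
\]
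\end{lemma}
\begin{proof}
Split the indices into two halves. The average over one of them must deviate from $1$ by more than $\eps$, which has probability $o(1)$ by Chebyshev's inequality. Apply \eqref{loc} to the sum over the other half.
\end{proof}

\begin{lemma}[Codegrees]\label{codeg}
In a uniform $0/1$ matrix with given row sums $s$ and given column sums, let $c_{ab}$ be the number of common ones of rows $a$ and $b$. For distinct $a,b,b'$ and real $\theta$,
\[
\E e^{\theta(c_{ab}-c_{ab'})}\le\exp\big(|\theta|\,|s_b-s_{b'}|+\theta^2s_a/2\big).
\]
If $s_b\le s_{b'}$, then $\E c_{ab}\le\E c_{ab'}$.
\end{lemma}
\begin{proof}
Condition on the sum of rows $b$ and $b'$ and on all other rows. The columns in which this sum is one are split uniformly into parts of sizes $u$ and $u'$, where $u-u'=s_b-s_{b'}$. If $z\le s_a$ of these columns have a one in row $a$, then $c_{ab}-c_{ab'}=2X-z$ with $X\sim\Hyp(u+u',u,z)$. This has mean $z(u-u')/(u+u')$, and $\E e^{2\theta(X-\E X)}\le e^{\theta^2z/2}$ by \cite{Hoeffding}.
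\end{proof}

For real $y,t\ge0$, with binomial coefficients defined through the Gamma function, put
\[
\gamma(y)=\ln\Gamma(y+1)-y\ln y+y,\qquad
G(t)=-\ln\Big[\binom t{pt}p^{pt}(1-p)^{(1-p)t}\Big].
\]
Then $G(t)=\gamma(pt)+\gamma((1-p)t)-\gamma(t)$ and $\Lambda=G(n_1)+G(n_0)-G(n)$. Moreover, $\gamma(y)\asymp y\ln(e/y)$ for $0<y\le1$, and $\gamma(y)\asymp\ln(ey)$ for $y\ge1$.

\begin{lemma}\label{Glem}
The functions $\gamma$ and $G$ vanish at $0$, are increasing and strictly concave, and have derivative at most $1/(2t)$ at $t$. Uniformly for $t\ge1$ the following hold.
\begin{enumerate}
\item[a)] $\gamma(pt)/2\le G(t)\le\gamma(pt)$.
\item[b)] If $m\to\infty$, then $\ln(dt)=o(mG(t))$.
\item[c)] If $k\to\infty$ and $N\ge\max\{2t,n/2\}$, then $G(N)-G(N-t)=o(G(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the integral formula for the digamma function, $\gamma'$ is the Laplace transform of $\psi(u)=1/u-1/(e^u-1)$. The function $\psi$ decreases from $1/2$ to $0$, and $u\psi(u)$ is strictly increasing. Hence $G'$ is the Laplace transform of $\psi(u/p)+\psi(u/(1-p))-\psi(u)$, which lies in $(0,1/2]$. This proves the first sentence.

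For a), note that $0\le\gamma(t)-\gamma((1-p)t)\le-\frac12\ln(1-p)\le p\ln2$, whereas $\gamma(pt)\ge2p\gamma(1/2)>2p\ln2$. For b), let $y=dt\ge2$. By a), $mG(t)\ge cy\ln(em/y)$ if $y\le m$, and $mG(t)\ge cm\ln(ey/m)$ otherwise. For c), the left-hand side is at most $t/N$, while $G(t)\ge tG(N)/N$ and $G(N)\ge\gamma(k/2)/2\to\infty$.
\end{proof}

\section{The First Moment Method}\label{s4}
\subsection{Proof of Lemma~\ref{comp}}
Products of Schur-concave functions are Schur-concave, and so is $s\mapsto\Phi(y\one\pm s)$ for every integer $y$. If $\xi$ is a uniform $0/1$ vector of given weight, then $s\mapsto\E\Phi(s+\xi)$ is Schur-concave as well. To see this, let $s_a\ge s_b$ and condition on the coordinates of $\xi$ other than $a$ and $b$. The case $\xi_a=\xi_b$ is immediate. In the other case, displaying only these two coordinates, we need
\[
\Phi(s_a+2,s_b-1)+\Phi(s_a+1,s_b)\le\Phi(s_a+1,s_b)+\Phi(s_a,s_b+1),
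\]
which holds by Schur-concavity. By induction $P_t$ is Schur-concave. So is $B_t$, because $\nu_t$ is log-concave.

Now let $\Phi$ be Schur-concave on $\mathbb Z^t$. Let $Q(s)$ be the expectation of $\Phi$ at the column sums of an $m\times t$ matrix with independent uniform rows of weights $s_1,\dots,s_m$. Fix $a\neq b$ with $1\le s_b\le s_a<t$, and put $s'=s+e_a-e_b$. Let $F(z)$ be the conditional expectation given that rows $a$ and $b$ have $z$ common ones. This function is the same for $s$ and $s'$, and it is non-increasing by the previous paragraph. For $X^*\sim\Hyp(t-1,s_a,s_b-1)$ put $F_+=\E F(X^*)$ and $F_-=\E F(X^*+1)$.

\begin{lemma}[Two Rows]\label{two}
We have
\[
Q(s')-Q(s)=\frac{s_a-s_b+1}t(F_+-F_-)\ge0
\quad\text{and}\quad
F_-\le Q(s')\le F_+\le\frac{t}{t-s_b+1}Q(s').
\]
\end{lemma}
\begin{proof}
Take independent uniform sets of sizes $s_a$ and $s_b-1$, with intersection size $X_0$. Adding a uniform new element to the second set gives $X\sim\Hyp(t,s_a,s_b)$. Adding one to the first set instead gives $X'\sim\Hyp(t,s_a+1,s_b-1)$. Thus $Q(s)=\E F(X)$ and $Q(s')=\E F(X')$. Given $X_0=z$, the probabilities that the intersection grows differ by
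\[
\frac{s_a-z}{t-s_b+1}-\frac{s_b-1-z}{t-s_a}=\frac{s_a-s_b+1}t\cdot\frac{t(t-s_a-s_b+1+z)}{(t-s_a)(t-s_b+1)} .
\]
The last fraction is the density of $X^*$ with respect to $X_0$, as one sees by conditioning the element $t$ to lie in neither set. This proves the identity. The density increases in $z$, so $X'\le X_0+1$ is stochastically at most $X^*+1$, which gives $F_-\le Q(s')$.

Similarly, conditioning $t$ to lie in the first set only shows that the density of $X^*$ with respect to $X'$ is $t(s_a+1-z)/((s_a+1)(t-s_b+1))$. It decreases in $z$ and is at most $t/(t-s_b+1)$. This gives the other two inequalities.
\end{proof}

Every vector is reached from a balanced one by moves $s\mapsto s'$ as above. Hence, for a given total, $Q$ is minimal at the balanced vectors. Apply this with rows and columns exchanged. In the matrix defining $B_t$, the conditional expectation of $\Phi(\text{row sums})$ given the column sums is smallest when they all equal $d$. In that case it is $\sum_sP_t(s)\Phi(s)$. This proves Lemma~\ref{comp}.\qed

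\medskip
We record one consequence. The function $P_t$ is maximal at the balanced vectors. Taking for $\Phi$ the indicator of these vectors shows that $P_t\le B_t$ there. Since $y\mapsto\ln\binom ty$ is concave, Jensen's inequality gives
\begin{equation}\label{anti}
\max_sP_t(s)\le\beta_t^{-1}e^{-mG(t)} .
\end{equation}

\subsection{Proof of Lemma~\ref{enum}}
Use Lemma~\ref{two} with $\Phi$ the indicator of $d\one$. Then
\begin{equation}\label{PB}
P_t(s)/B_t(s)=Q(s)\binom{mt}{dt}\binom md^{-t}.
\end{equation}
Filling the columns with consecutive cyclic intervals of length $d$ yields balanced row sums, so $Q>0$ on the support of $B_t$. Consider a move $s\mapsto s'$ with $\chi_t(s')\le K$. We claim that, uniformly for $z$ in the support of $X^*$ with $F(z)>0$,
\begin{equation}\label{ratio}
1-\frac{F(z+1)}{F(z)}\sim\frac1{d(1-p)}.
\end{equation}

Up to a factor independent of $z$, the value $F(z)$ counts the ways to fill the other $m-2$ rows so that $z$ columns have sum $d-2$, another $s_a+s_b-2z\ge2$ columns have sum $d-1$, and the rest have sum $d$. Take a uniform such filling, where columns $1$ and $2$ have sum $d-1$, and let $c_{1l}$ denote the codegrees of its columns. Columns $1$ and $2$ differ in $2w$ rows, where $w=d-1-c_{12}$. Changing their sums to $d$ and $d-2$ replaces $\binom{2w}w$ ways of splitting these rows by $\binom{2w}{w+1}$. Hence the left-hand side of \eqref{ratio} equals $\E[1/(w+1)]=\E[1/(d-c_{12})]$.

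By the Cauchy--Schwarz inequality, the row sums of the $d-1$ rows meeting column $1$ add up to $(d-1)pt+O(d\sqrt t)$. Thus, deterministically,
\[
\frac1{t-1}\sum_{l\ge2}c_{1l}=pd+O(1+d/\sqrt t).
\]
Suppose that $d\to\infty$. Lemma~\ref{codeg} for columns and Jensen's inequality show that the difference between $c_{12}$ and this average has moment generating function at most $e^{|\theta|+\theta^2d/2}$. So $\PP[|c_{12}-pd|>\eps d]=e^{-\Omega(d)}$ for each $\eps>0$, and \eqref{ratio} follows. Suppose that $d$ is constant. Then $p\to0$ and $\max_is_i=o(t)$, so $\sum_{l\ge2}c_{1l}=o(t)$. All but $z=o(t)$ columns have sum at least $d-1$, and the last part of Lemma~\ref{codeg} gives $\E c_{12}=o(1)$. Again \eqref{ratio} follows.

By \eqref{ratio}, $F_+-F_-\sim F_+/(d(1-p))$. The inequalities in Lemma~\ref{two} give $F_+\sim Q(s')$, using $F_-\sim F_+$ if $d\to\infty$, and $s_b=o(t)$ if $d$ is constant. Since $s_a-s_b+1=O(\sqrt{dt})$, we obtain
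\[
\ln\frac{Q(s')}{Q(s)}\sim\frac{s_a-s_b+1}{dt(1-p)}=\frac{\chi_t(s')-\chi_t(s)}2 .
\]
Sum this along a sequence of moves starting from a balanced vector. By \eqref{PB}, there is a number $\kappa_t$, independent of $s$ and $K$, with $P_t(s)\sim\kappa_tB_t(s)e^{\chi_t(s)/2}$ whenever $\chi_t(s)\le K$.

It remains to find $\kappa_t$. Under $P_t$ the mean of $\chi_t$ is $1$, so $P_t[\chi_t\le K]\ge1-1/K$. Under $B_t$ we have $\chi_t\to1$ in probability, by Lemma~\ref{half} with $Y\sim\Bin(t,p)$ and $\phi(y)=(y-pt)^2/\Var Y$. Hence $1-1/K\le\kappa_t(e^{1/2}+o(1))\le1$ for every $K\ge2$. This gives $\kappa_t\to e^{-1/2}$.\qed

\subsection{Proof of Lemma~\ref{first}}
Lemma~\ref{Glem} gives $(\gamma(r)-\ln2)/2\le\Lambda\le\gamma(r)$. As $\gamma(1)=1$, this shows $\Lambda\asymp\ln(er)$.

Let $m\to\infty$. By \eqref{Px} and Lemma~\ref{enum},
\[
\PP[\cE_x]\sim\frac{P_{n_1}(r\one)}{B_{n_1}(r\one)}\cdot\frac{\beta_n}{\beta_{n_1}\beta_{n_0}}\,q^m .
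\]
If $n_1\to\infty$, the first factor tends to $e^{-1/2}$. If $t=n_1$ is constant, the local limit theorem for $m$ independent rows gives
\[
Q(r\one)\sim\sqrt t\,\Big(2\pi mp(1-p)\frac t{t-1}\Big)^{-(t-1)/2}.
\]
By \eqref{PB} the first factor then tends to $(1-1/t)^{(t-1)/2}$. This proves \eqref{EZ}. The logarithmic form follows from $\ln(mr)=o(m\Lambda)$.

Let $m$ be constant, so that there are $T=\binom md=O(1)$ possible columns. Among $n$ independent columns, each of them occurs at least $2n/(3T)$ times, except with probability $e^{-\Omega(n)}$. The same holds for $A$, because $P_n(k\one)=\max_sP_n(s)\ge(n+1)^{-m}$. Write $n_1=uT+u'$ with $0\le u'<T$. Since $m$ divides $dT$ and $dn_1$, it divides $du'$. So $u'$ consecutive cyclic intervals of length $d$ cover all rows equally often. Together with $u$ copies of every possible column they form a solution. No column is needed more than $n/(2T)+T$ times, so the copies can be chosen in $\Omega(n)$ ways.\qed

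\section{The Second Moment Method}\label{s5}
In this section $k,m\to\infty$ and $\lim\E[Z]>0$. We distinguish three cases:
\[
\text{(A) }\lim\rho>0,\qquad\text{(B) }\rho\to0\text{ and }n_1\to\infty,\qquad\text{(C) }n_1\text{ is constant.}
\]
In case (A) we have $r\to\infty$, and in case (C) we have $\rho\to0$. By Lemma~\ref{first},
\begin{equation}\label{mbound}
m=O\big(n_1\ln(e/\rho)/\ln(er)\big)=o(n).
\end{equation}

\subsection{Overlaps}
Two assignments $x,x'$ with $n_1$ ones each split the columns into four \emph{cells}: $x\cap x'$, $x\setminus x'$, $x'\setminus x$ and the rest. Their sizes are $j$, $h$, $h$ and $g$, where $j$ is the \emph{overlap}, $h=n_1-j$ and $g=n_0-h$. The overlap of a uniform pair is $J\sim\Hyp(n,n_1,n_1)$. It has mean $\jb=\rho n_1$, and $\jb/4\le\Var J\le\jb$. Put
\[
R(j)=\frac{\PP[\cE_x\cap\cE_{x'}]}{\PP[\cE_x]^2}.
\]
The expected number of pairs of solutions with overlap $j$ is $\E[Z]^2\,\PP[J=j]R(j)$. Splitting according to the row sums $s$ in the first cell gives $\PP[\cE_x\cap\cE_{x'}]=N(j)/P_n(k\one)$, where
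\begin{equation}\label{Nj}
N(j)=\sum_sP_j(s)\,P_h(r\one-s)^2\,P_g((k-2r)\one+s).
\end{equation}

\begin{lemma}[Row Exchange]\label{exch}
Conditionally on $\cE_x\cap\cE_{x'}$, the row sums $s$ in the first cell satisfy
\[
\E\|s-pj\one\|_2^2\le dj\qquad\text{and}\qquad\E e^{\theta(s_a-s_b)}\le e^{\theta^2r}\quad\text{for all }a,b,\theta.
\]
\end{lemma}
\begin{proof}
Condition further on the sum of two distinct rows $a,b$ and on all other rows. Let $u_\cC$ be the number of columns of the cell $\cC$ in which this sum is one. The differences of the two row sums in the four cells must be $y,-y,-y,y$, where $y=s_a-s_b$. There are $\prod_\cC\binom{u_\cC}{(u_\cC+y)/2}$ ways to achieve this. So $y$ is distributed as a sum of at most $s_a+s_b\le2r$ independent signs, reweighted by a non-increasing function of $|y|$. This gives the second bound, and also $\E(s_a-s_b)^2\le\E[s_a+s_b]=2pj$. Finally, $\|s-pj\one\|_2^2=\frac1{2m}\sum_{a,b}(s_a-s_b)^2$.
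\end{proof}

\subsection{Central Overlaps}
In this subsection we exclude case (C). Fix a small $\eps_0>0$, and call $j$ \emph{central} if $|j-\jb|\le\eps_0n_1$. Then $h\ge cn_1$ and $g\ge cn$, and in case (A) also $j\ge cn$. Let $q^2\Psi(j)$ be the probability that a uniform $k$-subset of $[n]$ meets both $x$ and $x'$ in exactly $r$ elements. Equivalently,
\[
\Psi(j)=\frac{\|f_j\|}{q^2\nu_n(k)},\quad\text{where}\quad
f_j(y)=\nu_j(y)\nu_h(r-y)^2\nu_g(k-2r+y),\quad\|f_j\|=\sum_yf_j(y).
\]
We will raise $\Psi$ to the power $m$, which may be much larger than $k$. A local limit theorem for one row is therefore too weak. We use instead that $\Psi$ is smooth and satisfies two exact identities.

\begin{lemma}[One Constraint]\label{onerow}
For central $j$ we have $\Psi(j)\le1+C\big((j-\jb)^2/n_1^2+1/n\big)$.
\end{lemma}
\begin{proof}
Let $\varphi(w)=1-p+pw$. Then $\|f_j\|$ is the coefficient of $w^kz_1^rz_2^r$ in
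\[
\varphi(wz_1z_2)^j\varphi(wz_1)^h\varphi(wz_2)^h\varphi(w)^g .
\]
We have $\varphi(wz_1z_2)\varphi(w)-\varphi(wz_1)\varphi(wz_2)=p(1-p)w(1-z_1)(1-z_2)$. So the second difference of this polynomial in $j$ is
\[
p^2(1-p)^2w^2(1-z_1)^2(1-z_2)^2\varphi(wz_1z_2)^j\varphi(wz_1)^{h-2}\varphi(wz_2)^{h-2}\varphi(w)^g .
\]
Apply Cauchy's formula on the unit torus, with $\theta_0,\theta_1,\theta_2\in[-\pi,\pi]$ the arguments of $w$, $wz_1$ and $wz_2$. Since $|\varphi(e^{i\theta})|\le e^{-cp\theta^2}$, the second difference of $\|f_j\|$ is in absolute value at most
\[
Cp^2\int(|\theta_0|+|\theta_1|)^2(|\theta_0|+|\theta_2|)^2e^{-c(k\theta_0^2+r\theta_1^2+r\theta_2^2)}\,d\theta=O(p^2r^{-3}k^{-1/2}).
\]
As $q^2\nu_n(k)\asymp r^{-1}k^{-1/2}$, the second differences of $\Psi$ are $O(n_1^{-2})$ on the central range.

Next fix a $k$-set and an $x$ that meets it in $r$ elements. A uniform $x'$ does so with probability $q$, and given this it contains each element of $[n]$ with probability $\rho$. Hence $\E\Psi(J)=1$ and $\E[J\Psi(J)]=\jb$. In other words, $\Psi(J)-1$ is orthogonal to all affine functions of $J$.

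Let $j_0=\lfloor\jb\rfloor$, and let $\Psi_0$ be $\Psi$ minus its affine interpolant at $j_0$ and $j_0+1$. By orthogonality,
\[
\Psi(j)-1=\Psi_0(j)-\E\Psi_0(J)-(j-\jb)\frac{\Cov(\Psi_0(J),J)}{\Var J}.
\]
For central $j$ we have $|\Psi_0(j)|\le C(j-j_0)(j-j_0-1)/n_1^2$. For all $j$ we have $|\Psi_0(j)|\le Cn_1^{3/2}$, since $0\le\Psi\le1/q$. By \eqref{tail}, $J$ is non-central with probability at most $2\rho^{cn_1}$. Moreover $\E[(J-j_0)(J-j_0-1)]\le\Var J$, and $\E[(J-j_0)^2(J-j_0-1)^2]=O(\jb+\jb^2)$ because $J$ is a Bernoulli sum. It follows that
\[
\E|\Psi_0(J)|=O(\jb/n_1^2)\qquad\text{and}\qquad\E[\Psi_0(J)^2]=O((\jb+\jb^2)/n_1^4).
\]
With $y=|j-\jb|$, the Cauchy--Schwarz inequality now gives $\Psi(j)-1\le C(y^2+\jb+y\sqrt{1+\jb})/n_1^2$. Since $j$ is an integer, either $y\ge1/2$ or $y\le\jb$. So the bracket is $O(y^2+\jb)$, and $\jb/n_1^2=1/n$.
\end{proof}

\begin{lemma}[All Constraints]\label{allrows}
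If $\eps_0$ is small enough, then $R(j)=O(\Psi(j)^m)$ uniformly for central $j$. If $j-\jb=o(n_1)$, then $R(j)\le(1+o(1))\Psi(j)^m$.
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_m$ be independent copies of a variable $Y$ with law $f_j/\|f_j\|$, and let $S$ be their sum. By Section~\ref{s3}, $Y$ and $S$ are Bernoulli sums. Put $M=\|f_j\|^m/(\beta_j\beta_h^2\beta_g)$. If every $P$ in \eqref{Nj} is replaced by $B$, the sum becomes $M\,\PP[S=dj]$. Replacing the four factors one at a time, Lemma~\ref{comp} gives
\begin{equation}\label{NM}
N(j)\le M\,\PP[S=dj].
\end{equation}
By \eqref{Px}, Lemma~\ref{enum} and the asymptotics of $\beta_t$,
\[
R(j)\sim e^{3/2}\,\frac{N(j)}{M\beta_j}\,\frac{h\sqrt{gn}}{n_1n_0}\,\Psi(j)^m .
\]
The second fraction is bounded, and it is asymptotic to $1-\rho$ if $j-\jb=o(n_1)$. The first claim therefore follows from \eqref{NM} and \eqref{loc} once we show $\Var Y\ge cpj$. For the second claim we must show that
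\begin{equation}\label{goal}
N(j)/M\le(e^{-3/2}+o(1))\,\beta_j/(1-\rho).
\end{equation}
Write $U=\|s-pj\one\|_2^2$. Each of the four vectors in \eqref{Nj} has squared distance $U$ from the constant vector with the same sum.

\emph{Case (A).} Let $v=p(1-p)/(1/j+2/h+1/g)$, so that $v\asymp pj\asymp k$. By the de Moivre--Laplace theorem, $f_j(pj+u)$ is asymptotically proportional to $e^{-u^2/(2v)}$ for $u=O(\sqrt v)$. By log-concavity, $(Y-pj)/\sqrt v$ converges to a standard normal variable together with all moments. In particular $\Var Y\sim v$.

Now let $j-\jb=o(n_1)$. By Lemma~\ref{exch}, the terms with $U\le Kdj$ make up at least a fraction $1-1/K$ of $N(j)$. For these terms Lemma~\ref{enum} applies to all four factors, and the four values of $\chi$ add up to $U/(mv)$. Hence, with $U$ evaluated at $s=(Y_1,\dots,Y_m)$,
\[
\frac{N(j)}M\le\frac{e^{-2}+o(1)}{1-1/K}\,\E\big[e^{U/(2mv)};\ U\le Kdj,\ S=dj\big].
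\]
The integrand is bounded for fixed $K$. By Lemma~\ref{half} and \eqref{loc}, the expectation is at most $(e^{1/2}+o(1))(2\pi mv)^{-1/2}$. Since $mv\sim dj(1-p)(1-\rho)^2$, letting $K\to\infty$ gives \eqref{goal}.

\emph{Case (B).} For $0\le y\le\min\{j,r\}$ we have $(1-p)(y+1)f_j(y+1)=\ell(y)f_j(y)$, where
\[
\ell(y)=p(j-y)\omega(y),\qquad
\omega(y)=\Bigg(\frac{1-y/r}{1+\frac{y+1-j}{(1-p)n_1}}\Bigg)^2\cdot\frac{1+\frac{j-y}{(1-p)(n-2n_1)}}{1+\frac{y+1}{k-2r}} .
\]
Put $\delta=(j+1)/n_1+1/k$. With absolute implied constants, $\omega(0)=1+O(\delta)$, and $\omega'=O(1/r)$ on this interval. As $pj/r=j/n_1$, it follows that $\ell(0)=(1+O(\delta))pj$ and $\ell'=-p+O(\delta)$. Summing the recurrence against $1$ and against $y+1-\E Y$ gives
\[
(1-p)\E Y=\E\ell(Y),\qquad(1-p)\Var Y=\Cov(\ell(Y),Y)+\E\ell(Y).
\]
Therefore $\E Y=(1+O(\delta))pj$ and $\Var Y=(1+O(\delta))p(1-p)j$. For small $\eps_0$ this shows $\Var Y\ge cpj$.

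Now let $j=o(n_1)$, so that $\delta\to0$. Then $\PP[S=dj]\le(1+o(1))\beta_j$. Indeed, this is trivial for $j=0$, and it follows from \eqref{loc} if $dj\to\infty$. If $dj\ge1$ is constant, then $p\to0$ and the mean and variance of $S$ tend to $dj$. So both $S$ and $\Bin(mj,p)$ converge to $\Po(dj)$.

By Lemma~\ref{exch}, a fraction $1-o(1)$ of $N(j)$ comes from terms with $U=o(dh)$. In these terms Lemma~\ref{enum} replaces each of the last three factors $P$ by $(e^{-1/2}+o(1))B$. We then extend the sum to all $s$ again and replace $P_j$ by $B_j$ using Lemma~\ref{comp}. This gives $N(j)\le(e^{-3/2}+o(1))M\,\PP[S=dj]$, and \eqref{goal} follows.
\end{proof}

\subsection{Distant Overlaps}
Away from the centre, the anticoncentration bound \eqref{anti} is enough. We now allow all three cases.

\begin{lemma}\label{distant}
For every fixed $\eps>0$, the expected number of proper pairs of solutions with $|j-\jb|>\eps n_1$ is $o(r^{-2}\E[Z]^2)$.
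\end{lemma}
\begin{proof}
Let $t=\min\{h,g\}$, which lies in $[1,n_1]$ for a proper pair. Condition on $\cE_x$ and on the columns in $x$. For $x'$ to be a solution, the row sums in the cell $x'\setminus x$ must take prescribed values. By \eqref{anti} and Lemmas~\ref{enum} and~\ref{Glem},
\[
\PP[\cE_{x'}\mid\cE_x]\le\frac{\max P_h\cdot\max P_g}{P_{n_0}((k-r)\one)}
\le C\sqrt{dt}\,e^{-m(G(t)+G(n_0-t)-G(n_0))}=e^{-(1-o(1))mG(t)} .
\]
Likewise $\E[Z]e^{-L}=\PP[\cE_x]=e^{-(1+o(1))mG(n_1)}$. Put $\vartheta=G(t)/G(n_1)\le1$ and $L_h=\ln\big(\binom{n_1}h\binom{n_0}h\big)$. Then $\PP[\cE_{x'}\mid\cE_x]\le\PP[\cE_x]^{(1-o(1))\vartheta}$. So the expected number of pairs of solutions with overlap $j$ is at most
\begin{equation}\label{pairs}
\E[Z]\max\{1,\E[Z]\}\exp\big(L_h-(1-o(1))\vartheta L\big).
\end{equation}

Let $\delta=t/n_1$. Lemma~\ref{Glem} gives $\vartheta\ge\gamma(\delta r)/(2\gamma(r))$. We use $\ln(eyz)\le\ln(ey)\ln(ez)$ for $y,z\ge1$, separately for $\delta r\le1$ and $\delta r\ge1$, and obtain
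\begin{equation}\label{theta}
\vartheta\ge c\,\delta\ln(e/\delta)\min\Big\{\frac r{\ln^2(er)},\frac1{\delta\ln^2(e/\delta)}\Big\}\ge c'\delta\ln(e/\delta).
\end{equation}
Recall that $L\ge n_1\ln(1/\rho)$. We claim that $L_h\le(1-c)\vartheta L$.

In case (A) we have $L_h\le2\ln\binom{n_0}t\le C\delta\ln(e/\delta)L$. Since $r\to\infty$, the first bound in \eqref{theta} proves the claim when $\delta$ is below a small constant $\delta_0$. For $\delta\ge\delta_0$ we have $\vartheta\to1$, because $G(n_1)-G(t)\le\frac12\ln(1/\delta_0)$ and $G(n_1)\to\infty$. On the other hand, $e^{L_h-L}=\PP[J=j]\le e^{-cn}$ by \eqref{tail}.

In cases (B) and (C) we have $t=h$ and $\delta\le1-\eps$. Here $L_h\le t\big(\ln(1/\rho)+2\ln(e/\delta)\big)$, so $L_h/L\le\delta+o(\vartheta)$ by \eqref{theta}. It suffices to show that $\vartheta\ge(1+c)\delta$. In case (C), $p$ is constant and this is the strict concavity of $G$. In case (B), \eqref{theta} gives $G(\delta_0n_1)\ge2\delta_0G(n_1)$ for a small constant $\delta_0$. Concavity then gives $\vartheta\ge2\delta$ for $\delta\le\delta_0$, and $\vartheta\ge\delta+\delta_0(1-\delta)$ for $\delta\ge\delta_0$. This proves the claim.

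Finally, \eqref{theta} gives $\vartheta L\ge ct\ln(en_1/t)\ln(1/\rho)\ge c'(t+\ln n)$. We also have $\vartheta L\ge LG(1)/G(n_1)\ge cr/\ln(er)$. Each $t$ arises from at most two overlaps. Hence the sum of \eqref{pairs} over all overlaps in question is $O(\E[Z]^2n^{-c}e^{-cr/\ln(er)})$.
\end{proof}

\subsection{Proof of Proposition~\ref{second}}
The second assertion is Lemma~\ref{distant}. For the first it now suffices to find one $\eps>0$ with
\[
\E\big[R(J);\ |J-\jb|\le\eps n_1\big]\le1+o(1).
\]
In case (C) take $\eps<1/n_1$, so that only $j=0$ remains. Lemma~\ref{enum} gives
\[
R(0)=\frac{P_{n-2n_1}((k-2r)\one)P_n(k\one)}{P_{n_0}((k-r)\one)^2}\sim e^{-m(G(n-2n_1)+G(n)-2G(n_0))}=e^{O(m/n)}\to1 .
\]

In cases (A) and (B), Lemmas~\ref{onerow} and~\ref{allrows} and \eqref{mbound} give $R(j)\le C\exp(Cm(j-\jb)^2/n_1^2)$ for central $j$. Since $\E[m(J-\jb)^2/n_1^2]\le m/n\to0$, they also show that $R(J)\le1+o(1)$ with probability $1-o(1)$. It remains to prove uniform integrability.

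Let $T(y)=\frac y2\ln(1+y/\jb)$. By \eqref{tail} we have $\E e^{T(|J-\jb|)/2}\le3$. For $0<y\le\eps n_1$, \eqref{mbound} gives
\[
\frac{my^2/n_1^2}{T(y)}\le\frac{2m\eps}{n_1\ln(1+\eps/\rho)}\le\frac{C\eps\ln(e/\rho)}{\ln(er)\ln(1+\eps/\rho)},
\]
where $C$ does not depend on $\eps$. The right-hand side tends to $0$ in case (A), and it is at most $C\eps+o(1)$ in case (B). For small $\eps\le\eps_0$ we conclude that $\E[R(J)^2;\ |J-\jb|\le\eps n_1]=O(1)$.\qed

\section{The Critical Window}\label{s6}
In this section we prove Proposition~\ref{poisson}. If $\sigma=2$, we keep only one assignment from each complementary pair. Let $Z'=Z/\sigma$ be the number of remaining solutions. Then $\E[Z']\to\lambda$, and $\E[(Z')_2]\le\lambda^2+o(1)$ by Proposition~\ref{second}.

\subsection{Candidates}
Let $\mu=1$ if $r\to\infty$, and let $\mu$ be an arbitrary fixed positive integer if $r$ is constant. Let $\cF$ be generated by the rows after the first $2\mu$, together with the sums of rows $2i-1$ and $2i$ for $i\le\mu$. Let $W_i$ be the set of columns in which the $i$-th sum is one. Given $\cF$, the differences of the paired rows are independent, and the $i$-th is a uniform sign vector $\xi^i\in\{\pm1\}^{W_i}$ conditioned to have sum zero. Put
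\[
\tau(x^1,\dots,x^t)=\PP[\cE_{x^1}\cap\dots\cap\cE_{x^t}\mid\cF],\qquad
\Sigma=\sum_x\tau(x),\qquad\Sigma_2=\sum_x\tau(x)^2 .
\]
Call $x$ a \emph{candidate} if $\tau(x)>0$. For a candidate, $|x\cap W_i|$ is even and at most $2r$. It is a solution if and only if $\xi^i$ sums to zero over $x\cap W_i$ for every $i$.

\begin{lemma}\label{good}
Let $w=2k(1-p)$. There is an event $\cG\in\cF$ of probability $1-o(1)$ on which the following holds, uniformly for all candidates $x$ and all candidates $x'\ne x$.
\begin{enumerate}
\item[a)] If $r\to\infty$, then $|W_1|\sim w$, $|x\cap W_1|\sim\rho w$ and $|x\cap x'\cap W_1|=\rho^2w+o(r)$.
\item[b)] If $r$ is constant, then $|W_i|\ge k/2$ and $x\cap x'\cap W_i=\emptyset$ for all $i\le\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For two candidates, possibly equal, the four cells meet $W_i$ in sets whose sizes have the same parity. Three of these sizes are at most $2r$. Prescribing the sums of $\xi^i$ over the four sets to be $y,-y,-y,y$, with $y\in\{0,1\}$, shows that $\tau(x,x')\ge(cr^{-3/2})^\mu$. So for any $\cF$-measurable property, the expected number of pairs of candidates having it is $O(r^{3\mu/2})$ times the expected number of pairs of solutions having it.

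Condition on $\cE_x\cap\cE_{x'}$, where again $x=x'$ is allowed, and let $\cC$ be a cell. Let $y=k$ if $\cC$ is the fourth cell, and $y=r$ otherwise. We show that for fixed $\eps>0$,
\begin{equation}\label{localtyp}
\PP\big[\big||\cC\cap W_i|-2p(1-p)|\cC|\big|>\eps y\big]=O(e^{-cy}).
\end{equation}
Let $s_a\le y$ and $c_{ab}$ be the row sums and codegrees within $\cC$. For the $i$-th pair of rows $a,b$ we have $|\cC\cap W_i|=s_a+s_b-2c_{ab}$. Lemma~\ref{exch} and Jensen's inequality give $\E e^{\theta(s_a-p|\cC|)}\le e^{\theta^2y}$. Given its row sums, the submatrix on $\cC$ is uniform. The average of $c_{ab'}$ over $b'\ne a$ is
\[
\bar c=s_a\frac{d-1}{m-1}=ps_a+o(y).
\]
Lemmas~\ref{codeg} and~\ref{exch} and Jensen's inequality give $\E e^{\theta(c_{ab}-\bar c)}\le2e^{3\theta^2y/2}$. Now \eqref{localtyp} follows from Chernoff's bound.

Part a) follows from \eqref{localtyp} and the second assertion of Proposition~\ref{second}, letting $\eps\to0$ slowly. The bound on $|W_i|$ in b) follows from \eqref{localtyp} for the fourth cell with $x=x'$. Finally, by the symmetry of the rows, the conditional expectation of $|x\cap x'\cap W_i|$ is at most $2pj=2rj/n_1$. By Proposition~\ref{second}, only pairs with $j=o(n_1)$ matter when $r$ is constant. This completes b).
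\end{proof}

\begin{lemma}\label{indep}
On $\cG$ we have $\tau(x)=O(r^{-1/2})$ for all $x$ and, for every fixed $t$,
\[
\E[(Z')_t\mid\cF]=\sum_{x^1,\dots,x^t\text{ distinct}}\ \prod_{l=1}^t\tau(x^l)+o\big((1+\Sigma)^t\big).
\]
\end{lemma}
\begin{proof}
Fix distinct candidates $x^1,\dots,x^t$ and an index $i$. For independent uniform signs on $W_i$, let $V_0$ be their sum and $V_l$ their sum over $x^l\cap W_i$. The $i$-th factor of $\tau(x^1,\dots,x^t)$ is $\PP[V=0]/\PP[V_0=0]$, where $V=(V_0,\dots,V_t)$.

Suppose that $\rho\to0$. Reveal the signs of the elements that lie in at least two of the $x^l$. There are $o(r)$ of them, and none if $r$ is constant. The event $V=0$ now prescribes the sums over $t+1$ disjoint sets, namely the rest of each $x^l\cap W_i$ and the set $W_i\setminus\bigcup_lx^l$. These sets contain a fraction $1-o(1)$ of $x^l\cap W_i$ and of $W_i$ respectively. The prescribed values have the correct parity and are $o(\sqrt r)$ in probability. By the de Moivre--Laplace theorem, including its bound on the largest atom, $\PP[V=0]\sim\prod_{l=0}^t\PP[V_l=0]$. Hence $\tau(x^1,\dots,x^t)\sim\prod_l\tau(x^l)$ uniformly, and $\tau(x)=O(r^{-1/2})$.

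Suppose that $\lim\rho>0$, so that $\mu=1$ and $r\asymp w$. By Lemma~\ref{good}, the covariance matrix of $V$ has determinant $(1+o(1))w^{t+1}(\rho(1-\rho))^t$. The candidates cut $W_1$ into $2^t$ classes, according to the vector $(1,x^1_u,\dots,x^t_u)$ of an element $u$. By the Cauchy--Binet formula, there are $t+1$ classes of size $\Omega(w)$ whose vectors are linearly independent. Given all other signs, the event $V=0$ determines the sums over these classes. Thus $\tau(x^1,\dots,x^t)=O(w^{-t/2})$.

Call the tuple \emph{generic} if all $2^t$ classes have size at least $(\rho/2)^t|W_1|$. In that case the vectors of the classes generate $\mathbb Z^{t+1}$, and the local limit theorem for $V\in2\mathbb Z^{t+1}$ gives
\[
\tau(x^1,\dots,x^t)\sim\big(\pi w\rho(1-\rho)/2\big)^{-t/2}\sim\prod_l\tau(x^l).
\]
Single candidates are generic. So $\tau(x)\asymp w^{-1/2}$, and there are $O(\Sigma\sqrt w)$ candidates.

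It remains to count the non-generic tuples. Let $z(x)$ be the restriction of $x-\rho\one$ to $W_1$, scaled to unit length. By Lemma~\ref{good}, these vectors have pairwise inner products $o(1)$. Let $\cC\subseteq W_1$ have size $\Omega(w)$. If $|x\cap\cC|/|\cC|\notin[\rho/2,3\rho/2]$, then $|\langle z(x),\one_\cC\rangle|\ge c\|\one_\cC\|_2$. If this holds with the same sign for $T$ candidates, then
\[
c^2T^2\le\Big\|\sum z(x)\Big\|_2^2\le T+o(T^2),
\]
so $T=O(1)$. Hence a generic tuple has only $O(1)$ non-generic extensions by one candidate. By induction there are $O((1+\Sigma\sqrt w)^{t-1})$ non-generic $t$-tuples. They contribute $O((1+\Sigma)^{t-1}w^{-1/2})$ to either side of the asserted identity.
\end{proof}

\subsection{Proof of Proposition~\ref{poisson}}
Since $\Sigma=\E[Z'\mid\cF]$, we have $\E[\Sigma^2]=O(1)$, and therefore $\E[\Sigma;\cG]\to\lambda$. Lemma~\ref{indep} with $t=2$ gives $\E[\Sigma^2-\Sigma_2;\cG]\le\lambda^2+o(1)$. Consequently
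\[
\E[(\Sigma-\lambda)^2;\cG]\le\E[\Sigma_2;\cG]+o(1).
\]
If $r\to\infty$, then $\E[\Sigma_2;\cG]=O(r^{-1/2})\to0$.

Let $r$ be constant. On $\cG$ we have $\tau(x)\le(1+o(1))2^{-\iota(x)}$, where $\iota(x)$ counts the indices $i$ with $x\cap W_i\ne\emptyset$. For a solution $x$, two distinct rows differ in at most $2r$ columns of $x$, and on average in $2r(m-d)/(m-1)\ge r$ of them. So at least half of all pairs of rows differ on $x$. The law of $A$ given $\cE_x$ is invariant under row permutations, and $m\to\infty$. Hence $\E[2^{-\iota(x)}\mid\cE_x]\le(3/4)^\mu+o(1)$, and
\[
\E[\Sigma_2;\cG]=\sum_x\PP[\cE_x]\,\E[\tau(x)\one_\cG\mid\cE_x]\le\lambda(3/4)^\mu+o(1).
\]
This holds for every fixed $\mu$, so we may let $\mu\to\infty$ sufficiently slowly.

In both cases $\Sigma\to\lambda$ and $\Sigma_2\to0$ in probability. Lemma~\ref{indep} then gives $\E[(Z')_t\mid\cF]\to\lambda^t$ in probability for every $t$. By the method of moments, the conditional law of $Z'$ converges in probability to $\Po(\lambda)$. Hence so does its unconditional law.\qed

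\section{Small Subgraph Conditioning}\label{s7}
In this section $k$ and $r$ are constant, and we prove Proposition~\ref{fixed}. By Lemma~\ref{first}, the hypothesis forces $d$ to be constant, and
\[
\ln\E[Z]=nH(\rho)(1-d/d^*_\infty)+o(n)
\]
with $d^*_\infty$ as in \eqref{dinf}. Suppose that $d=d^*_\infty$, that is, $\binom kr^d=e^{(d-1)kH(\rho)}$. Write $\rho=a/b$ in lowest terms. Then $e^{kH(\rho)}=b^k/(a^r(b-a)^{k-r})$ must be an integer, which forces $k=2r$. Hence $\binom{2r}r$ is a power of two, which is false for $r\ge2$ by Bertrand's postulate. So $d<d^*_\infty$, and $\E[Z]\to\infty$.

A $0/1$ vector of length $k$ with $r$ ones is determined by $k-1$ of its coordinates. Subadditivity of entropy thus gives $\ln\binom kr\le(k-1)H(\rho)$. This means $d^*_\infty\le k$, so $d<k$.

\subsection{The Optimization Problem}
Let $X\sim\Hyp(k,r,r)$, with mean $u^*=k\rho^2$. For $u\in[0,r]$ let $I(u)=\sup_\theta(\theta u-\ln\E e^{\theta X})$ and
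\[
D(u)=u\ln\frac u{k\rho^2}+2(r-u)\ln\frac{r-u}{k\rho(1-\rho)}+(k-2r+u)\ln\frac{k-2r+u}{k(1-\rho)^2}.
\]
Both functions are continuous and non-negative, and they vanish at $u^*$. Put $\alpha=1-1/d$ and $\Delta=I-\alpha D$. Since $I(r)=\ln\binom kr$ and $D(r)=kH(\rho)$, the condition $d<d^*_\infty$ says that $\Delta(r)>0$.

\begin{lemma}\label{opt}
We have $\Delta(u)>0$ for all $u\in[0,r]\setminus\{u^*\}$.
\end{lemma}
\begin{proof}
Increasing $\alpha$ slightly, we may assume $1/2<\alpha<1$. Let
\[
\theta=I'(u),\qquad\eta=D'(u)=\ln\frac{u(k-2r+u)}{(r-u)^2}.
\]
Both are increasing bijections from $(0,r)$ to $\mathbb R$ that vanish at $u^*$. As $u\to r$ we have $\theta=\eta/2+O(1)$. If $k>2r$, then $\theta=\eta+O(1)$ as $u\to0$.

The law of $X$ tilted by $e^{\theta X}$ has mean $u$ and variance $v=1/I''(u)$. The ratio of consecutive probabilities shows that $\E[X(k-2r+X)]=e^\theta\E[(r-X)^2]$ under this law. Hence $v=(r-u)^2(e^\eta-e^\theta)/(e^\theta-1)$ for $u\ne u^*$. Put $\kappa=(1-2\rho)^2$ and $\zeta(\eta)=\sqrt{\kappa+(1-\kappa)e^\eta}$. Then
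\begin{equation}\label{alg}
e^\eta(r-u)^2D''(u)=k+2(r-u)(e^\eta-1)=k\zeta(\eta),
\end{equation}
where the second equality is checked by squaring. It follows that for $\eta\ne0$,
\begin{equation}\label{ode}
\frac{d\eta}{d\theta}=vD''(u)=k\,\frac{\sinh((\eta-\theta)/2)}{\sinh(\theta/2)}\sqrt{\kappa e^{-\eta}+1-\kappa}.
\end{equation}
In particular, $\theta$ lies strictly between $0$ and $\eta$.

\emph{Large overlaps.} At a stationary point of $\Delta$ we have $\theta=\alpha\eta$, and $\Delta''$ has the sign of $1-\alpha\,d\eta/d\theta$. With $\theta=\alpha\eta$ and $\alpha>1/2$, the right-hand side of \eqref{ode} is strictly decreasing in $\eta>0$. So a local minimum of $\Delta$ in $(u^*,r)$ cannot be followed by a local maximum. Suppose that $\Delta\le0$ somewhere in $(u^*,r)$. Then $\Delta$ has a local minimum there with value at most $0$. Since $\Delta(r)>0$ and $\Delta'=\theta-\alpha\eta<0$ near $r$, this minimum is followed by a local maximum, a contradiction.

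\emph{Small overlaps.} If $k=2r$, then $\Delta(u)=\Delta(r-u)$ and we are done. Let $k>2r$, and regard $u$ and $\theta$ as functions of $\eta$. For $\eta>0$ put $\theta_-(\eta)=-\theta(-\eta)$. We claim that $\theta_-\ge\theta$. By \eqref{ode}, $\theta_-'<\theta'$ at every $\eta>0$ where $\theta_-<\theta$. So this inequality would persist for all larger $\eta$, which contradicts $\theta_-=\eta+O(1)$ and $\theta=\eta/2+O(1)$.

By \eqref{alg} we have $r-u=k(1-\kappa)/(2(1+\zeta))$. So $w(\eta)=du/d\eta$ is a constant multiple of $e^\eta/(\zeta(1+\zeta)^2)$, and
\[
(\ln w)'=\frac{1-\zeta}{2(1+\zeta)}+\frac\kappa{2\zeta^2}+\frac\kappa{\zeta(1+\zeta)} .
\]
For $\eta>0$ write $\zeta_+=\zeta(\eta)\le e^{\eta/2}$ and $\zeta_-=\zeta(-\eta)\ge e^{-\eta/2}$. Then
\begin{align*}
(\ln w)'(\eta)+(\ln w)'(-\eta)&>\frac{1-\zeta_+\zeta_-}{(1+\zeta_+)(1+\zeta_-)}+\frac\kappa{\zeta_-(1+\zeta_-)}\\
&=\frac{\zeta_-+\kappa-(1-\kappa)e^{-\eta}\zeta_+}{\zeta_-(1+\zeta_+)(1+\zeta_-)}>0 .
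\end{align*}
Thus $\omega(\eta)=w(-\eta)/w(\eta)$ has negative derivative for $\eta>0$. For $y>0$, the bound $\theta_-\ge\theta$ and integration by parts give
\begin{align*}
\Delta(u(-y))&=\int_0^y(\theta_--\alpha\eta)\,\omega w\,d\eta\ \ge\ \int_0^y(\theta-\alpha\eta)\,\omega w\,d\eta\\
&=\omega(y)\Delta(u(y))-\int_0^y\Delta(u(\eta))\,\omega'(\eta)\,d\eta .
\end{align*}
By the case of large overlaps, the first term is positive, and the second is positive and increasing in $y$. This proves the claim for $0<u<u^*$ and, letting $y\to\infty$, for $u=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{fixed}}
We pass to the configuration model, a uniform bijection between the $dn$ half-edges of the variables and the $km$ half-edges of the constraints. Let $\hat Z$ be its number of solutions, and let $X_\ell$ be its number of cycles of length $2\ell$. The $X_\ell$ are asymptotically independent Poisson variables with means $\lambda_\ell=((k-1)(d-1))^\ell/(2\ell)$, see \cite{PP}. Given $X_1=0$, which has probability bounded away from zero, the instance is distributed as $A$. It thus suffices to show that $\PP[\hat Z>0]\to1$.

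By the small subgraph conditioning theorem \cite{Janson}, \cite[Theorem 2]{Moore}, this holds if there are $\delta_\ell>-1$ such that
\begin{equation}\label{ssc}
\frac{\E[\hat Z\prod_\ell(X_\ell)_{t_\ell}]}{\E[\hat Z]}\to\prod_\ell(\lambda_\ell(1+\delta_\ell))^{t_\ell}
\qquad\text{and}\qquad
\frac{\E[\hat Z^2]}{\E[\hat Z]^2}\to\exp\Big(\sum_{\ell\ge1}\lambda_\ell\delta_\ell^2\Big)<\infty ,
\end{equation}
where the first limit is required for every finite sequence $(t_\ell)$ of non-negative integers.

The first ratio is an expectation in the following model. Fix $x$ with $n_1$ ones, give the value one to $r$ half-edges of each constraint, and match half-edges of equal value uniformly. Put $k_1=r$ and $k_0=k-r$, so that $mk_y=dn_y$. The expected number of rooted directed $2\ell$-cycles whose variables have values $y_1,\dots,y_\ell$ is asymptotic to
\[
\prod_{i=1}^\ell\frac{n_{y_i}d(d-1)\cdot mk_{y_i}(k_{y_{i+1}}-\one\{y_i=y_{i+1}\})}{(dn_{y_i})^2}
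=(d-1)^\ell\prod_{i=1}^\ell\big(k_{y_{i+1}}-\one\{y_i=y_{i+1}\}\big),
\]
where $y_{\ell+1}=y_1$. The sum over all values is
\[
(d-1)^\ell\Tr\begin{pmatrix}k-r-1&r\\k-r&r-1\end{pmatrix}^\ell=(d-1)^\ell\big((k-1)^\ell+(-1)^\ell\big).
\]
This gives $\delta_\ell=(1-k)^{-\ell}>-1$. For vertex-disjoint cycles the count factorizes. Any other union of distinct cycles has more edges than vertices and contributes $O(1/n)$. This proves the first limit in \eqref{ssc}. Moreover, $\sum_\ell\lambda_\ell\delta_\ell^2=\frac12\ln\frac{k-1}{k-d}$.

For the second limit, let $\hat J\sim\Hyp(dn,dn_1,dn_1)$, and let $S$ be a sum of $m$ independent copies of $X$. A pair of assignments with overlap $j$ induces a uniform pair of half-edge assignments with overlap $dj$. Hence
\[
\frac{\E[\hat Z^2]}{\E[\hat Z]^2}=\sum_j\frac{\PP[J=j]\,\PP[S=dj]}{\PP[\hat J=dj]} .
\]
Put $u=dj/m$. By Stirling's formula and Chernoff's bound, each term is at most $n^{O(1)}e^{-m\Delta(u)}$. For $u$ in a compact subset of $(0,r)$, Stirling's formula and the local limit theorem for the tilted law show that it is uniformly asymptotic to $\sqrt{dI''(u)/(2\pi m)}\,e^{-m\Delta(u)}$.

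We have $D''(u^*)=1/(k\rho^2(1-\rho)^2)$ and $I''(u^*)=1/\Var X=(1-1/k)D''(u^*)$. Thus $\Delta''(u^*)=(1/d-1/k)D''(u^*)>0$. The values of $u$ are spaced by $d/m$, so Lemma~\ref{opt} and Laplace's method give
\[
\frac{\E[\hat Z^2]}{\E[\hat Z]^2}\to\sqrt{\frac{I''(u^*)}{d\,\Delta''(u^*)}}=\sqrt{\frac{k-1}{k-d}} .
\]
This proves \eqref{ssc} and Proposition~\ref{fixed}, and completes the proof of Theorem~\ref{main}.\qed

\end{document}
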